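\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hV}{\widehat V}
\newcommand{\hth}{\widehat\theta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title{Finite-sample model-robust inference in stepped wedge trials\\ with three or more clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stepped wedge trials often randomize very few clusters, sometimes one per sequence. The Student intervals used in their analysis are then supported mainly by simulation. In this article, we construct a closed-form variance estimator for which the Student interval with $I-2$ degrees of freedom has guaranteed coverage for every number $I\ge3$ of clusters. The errors must be normal with a common covariance matrix across clusters. That matrix, the number of periods, the linear estimator and the confidence level are arbitrary. Treatment effects may vary freely with cluster, size, calendar time and exposure time, and the target is their weighted average over the treated cluster-periods. A computable adjustment accommodates unequal sizes and random treatment effects. For averages of calendar-time effects, the variance estimator is unbiased and the interval is minimax in expected squared length. Without normality, randomization alone gives unbiasedness and a Berry--Esseen bound for any number of periods. With one cluster per sequence, we show that a quadratic variance estimator can make the $t_{I-2}$ law exact if and only if $I$ is $3$, $5$ or $9$. Finally, we prove that useful inference under the unrestricted super-population model is impossible in trials with at least three sequences and fewer than five clusters.
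\end{abstract}

\section{Introduction}

In a stepped wedge cluster randomized trial (SW-CRT), clusters adopt an intervention at randomly assigned times and are followed over a common set of periods \citep{hussey}. The design is often chosen when only a handful of hospitals or regions are available. Its analysis must allow for a secular trend, for correlation among the repeated observations of a cluster, and for treatment effects that differ among cluster-periods. With few clusters, the data say little about which model for these features is correct.

Recent work has made the point estimator robust to such choices. \citet{chen} defined weighted estimands under informative sizes, and \citet{wang} studied misspecified mixed models and estimating equations. \citet{fang} showed how to standardize any working model so that it targets one of four horizontal or vertical estimands. These results hold as the number $I$ of clusters grows. \citet{fang} end their article by identifying reliable inference with very few clusters, such as fewer than five, as an open problem.

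Current practice pairs a corrected sandwich or jackknife variance with a Student quantile, often on $I-2$ degrees of freedom, on the strength of simulations \citep{ford,ouyang}; see \citet{tong} for small crossover trials. The general finite-sample guarantee for the jackknife under normality uses the Cauchy quantile \citep{hansen}. Permutation and rotation tests are exact when the null hypothesis specifies every treatment effect \citep{ji,thompson,langsrud}, and the design-based variance of \citet{hughes} concerns a constant effect. One can also add up Bonferroni intervals from the separate periods. This forgoes the gain from averaging, and with $J$ independent periods it inflates the length by a factor of order at least $\sqrt J$.

Classical exact inference under an unrestricted covariance reduces each cluster to one summary, formed in the same way for all clusters \citep{donald}. The closest result to ours that we know, Proposition 5.3 of \citet{staggered}, allows one cluster per cohort for \emph{separable} hypotheses. For a single contrast, separability means that each weight is a cluster factor times a period factor. The usual stepped wedge estimators are not separable, because they compare different sets of clusters in different periods. They are cross-equation contrasts in seemingly unrelated regressions, for which \citet{dufour} give simulation-based bounds tests.

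In this article, we extend Student's interval to all such contrasts. We form the $I\times I$ matrix that records what each cluster would contribute under the weights of each other cluster. Its trace is the estimator, and its antisymmetric part supplies the standard error. Theorem~\ref{thm:main} shows that the resulting statistic is dominated by $t_{I-2}$ for every mean and every covariance matrix. Theorems~\ref{thm:components} and~\ref{thm:rand} treat unequal sizes, random treatment effects and non-normal outcomes. Section~\ref{sec:limits} proves optimality and shows why some assumptions are unavoidable. To our knowledge, the variance estimator and these theorems are new. The convexity step in the main proof descends from the Behrens--Fisher bounds of \citet{banerjee} and \citet{mickey}. Building a denominator from contrasts that are independent of the numerator is an idea of \citet{scheffe}.

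\section{Formalizing the estimands with few clusters}

\subsection{Notation and general definition}

Consider $I$ clusters, each observed in all of $J$ periods. Let $Y$ be the $I\times J$ matrix of cluster-period means, $Z$ the matrix of treatment indicators, and $N_{ij}$ the cluster-period sizes. A \emph{rollout period} is one that contains both treated and control clusters. We write $\langle A,B\rangle=\tr(A^\top B)$, with norm $\|A\|$. The symbol $T_\nu$ denotes a Student variable with $\nu$ degrees of freedom, and $t_\nu$ its upper $\alpha/2$ quantile, for a fixed $\alpha\in(0,1)$.

\begin{assumption}\label{as:model}
$Y=D+\varepsilon$, where $D$ is an unknown nonrandom matrix and the rows of $\varepsilon$ are independent $\mathcal N(0,\Sigma)$ vectors. The positive semidefinite matrix $\Sigma$ is unknown and unrestricted.
\end{assumption}

We read $D_{ij}=m_{ij}+Z_{ij}\tau_{ij}$, where $m_{ij}$ is the mean under control and $\tau_{ij}$ is the effect in cluster-period $(i,j)$. The assumption is conditional on the assignment, sizes, covariates and effects. Thus $\tau_{ij}$ may depend in any way on the cluster, its size, calendar time and exposure time \citep{kenny}, but it may not depend on $\varepsilon$. When sizes are equal within each period, Assumption~\ref{as:model} contains the exchangeable, nested exchangeable, decay and closed-cohort linear mixed models. Section~\ref{sec:sizes} removes the restriction on sizes.

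Let $C=(c_{ij})$ be a nonrandom matrix of weights whose columns sum to zero. Define
\[
\hth=\langle C,Y\rangle,\qquad \theta=\langle C,D\rangle,\qquad V=\Var(\hth)=\tr(C\Sigma C^\top).
\]
If $\sum_{ij}c_{ij}m_{ij}=0$, then $\theta=\sum_{ij}c_{ij}Z_{ij}\tau_{ij}$. This holds automatically when $m_{ij}=\mu_j$ is a period effect. Conditioning on the effects and targeting their weighted sum follows \citet{borusyak}.

\subsection{Choices of weights and specific estimands}

The four estimands of \citet{fang} correspond to the weights $\omega_{ij}=N_{ij}$ (horizontal individual), $N_{ij}/\sum_sN_{is}$ (horizontal cluster), $N_{ij}/\sum_kN_{kj}$ (vertical individual) and $1$ (vertical cluster). Here $j$ and $s$ range over rollout periods. With $w_j=\sum_i\omega_{ij}/\sum_{i,s}\omega_{is}$, their unadjusted estimator has weights
\begin{equation}\label{eq:weights}
c_{ij}=w_j\,\omega_{ij}\left\{\frac{Z_{ij}}{\sum_k\omega_{kj}Z_{kj}}-\frac{1-Z_{ij}}{\sum_k\omega_{kj}(1-Z_{kj})}\right\}
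\end{equation}
in rollout periods and zero elsewhere. For $m_{ij}=\mu_j$, its target is
\begin{equation}\label{eq:target}
\theta_\omega=\sum_jw_j\frac{\sum_i\omega_{ij}Z_{ij}\tau_{ij}}{\sum_i\omega_{ij}Z_{ij}}.
\end{equation}
This is the version of each estimand that refers to the cluster-periods actually treated. When $\tau_{ij}=\tau_j$, the two vertical versions equal their super-population counterparts. Theorem~\ref{thm:impossible} explains why the super-population target cannot be kept in full generality.

\section{Model-robust inference}

\subsection{Constructing the variance estimator}

Let $G$ be a matrix of cluster-level covariates of rank $p$, containing the column $\one$ and satisfying $G^\top C=0$. The basic case is $G=\one$. Let $H$ be the projection onto the orthogonal complement of the columns of $G$, and put $d=I-p$. For an $I\times J$ matrix $X$, define
\[
M(X)=HXC^\top,\qquad K(X)=M(X)-M(X)^\top,\qquad |K|^2=\sum_{i<k}K_{ik}^2 .
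\]
The $(i,k)$ entry of $M(Y)$ applies the weights of cluster $k$ to the centered outcomes of cluster $i$, and $\hth=\tr M(Y)$. In the basic case, our variance estimator is
\begin{equation}\label{eq:basic}
\hV=\frac1{I-2}\sum_{i<k}\bigl\{M_{ik}(Y)-M_{ki}(Y)\bigr\}^2 .
\end{equation}

More generally, a \emph{working mean model} is a prespecified linear space $\mathcal L$ of $I\times J$ matrices. It need not contain $D$. Put
\begin{equation}\label{eq:general}
q=\dim K(\mathcal L),\qquad \nu=d-1-q,\qquad \hV=\frac1\nu\min_{X\in\mathcal L}|K(Y-X)|^2 .
\end{equation}
This reduces to \eqref{eq:basic} when $p=1$ and $q=0$.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{as:model} holds and $\nu\ge1$.
\begin{enumerate}
\item[(a)] The statistics $\hth$ and $\hV$ are independent. For every $D$, every $\Sigma$ and every $u>0$,
\begin{equation}\label{eq:main}
\PP\bigl(|\hth-\theta|>u\hV^{1/2}\bigr)\le\PP(|T_\nu|>u).
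\end{equation}
Hence $\hth\pm t_\nu\hV^{1/2}$ covers $\theta$ with probability at least $1-\alpha$.
\item[(b)] If $q=0$, then $\E\hV=V+|K(D)|^2/\nu$.
\item[(c)] If $q=0$, $K(D)=0$ and $V>0$, then the left side of \eqref{eq:main} is at least $\PP(|T_{d(d-1)/2}|>u)$. Equality holds in \eqref{eq:main} if, in addition, $\Sigma$ has rank one.
\end{enumerate}
\end{theorem}

The proof is given in Appendices~\ref{app:lemma} and~\ref{app:main}.

\begin{remark}[Why the antisymmetric part]
If $\Sigma=ss^\top$, the errors are driven by one normal vector $g$, and $\hth-\theta=c^\top g$ with $c=Cs$. The classical denominator uses the residual from regressing $g$ on $G$ and $c$. It cannot be computed directly, because $s$ is unknown. However, $|K(\varepsilon)|^2$ equals $\|c\|^2$ times that residual sum of squares for every $s$. A general $\Sigma$ is a sum of matrices of rank one, and convexity shows that the sum is no worse than its terms.
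\end{remark}

\subsection{Specifying the estimator and the working model}

Coverage of $\langle C,D\rangle$ never requires a correct working model, but the part of $K(D)$ that the model misses lengthens the interval. For the standard estimators, the standard effect structures have $K(D)=0$ and cost no degrees of freedom. Period effects always drop out, since $H\one=0$.

\emph{Vertical estimators.} Let $z_j$ and $c_j$ be the columns of $Z$ and $C$, and take $c_j=w_jHz_j/\|Hz_j\|^2$ in rollout periods. For $G=\one$, this is \eqref{eq:weights} with $\omega_{ij}=1$ and any period weights $w_j$. If $D_{ij}=\mu_j+Z_{ij}\tau_j$, then
\[
M(D)=\sum_jw_j\tau_j\,\frac{Hz_jz_j^\top H}{\|Hz_j\|^2}
\]
is symmetric. Thus $\hV$ is unbiased and does not depend on any of the calendar-time effects $\tau_j$, even with one cluster per sequence.

\emph{Mixed-model and fixed-effects estimators.} Generalized least squares for a constant effect, with a prespecified symmetric working precision matrix $\Omega$, has $C=HZ\Omega/\tr(Z^\top HZ\Omega)$. The choice $\Omega=\Id-\one\one^\top/J$ gives the two-way fixed-effects estimator. Here $M(Z)$ is proportional to the symmetric matrix $HZ\Omega Z^\top H$. Hence $\hV$ is unbiased under a constant effect, however wrong $\Omega$ may be.

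\emph{Standardization with covariates.} Suppose that $m_{ij}=\mu_j+x_{ij}^\top\beta$, where $x_{ij}$ may include $N_{ij}$. Estimate $\beta$ by least squares from the control cluster-periods, assuming that it is estimable there, and apply \eqref{eq:weights} to $Y_{ij}-x_{ij}^\top\widehat\beta$. This is a standardization estimator in the sense of \citet{fang}. It is linear in $Y$, and its target is \eqref{eq:target}. Including a covariate, $Z$, or an exposure-time term in $\mathcal L$ removes its contribution from $\hV$ at a cost of at most one degree of freedom each.

\emph{Three clusters.} Let cluster $i$ start treatment in period $i+1$, with $I=3$ and $J=4$. The equally weighted vertical estimator and its standard error are
\[
\hth=\frac12\Bigl(Y_{12}-\frac{Y_{22}+Y_{32}}2\Bigr)+\frac12\Bigl(\frac{Y_{13}+Y_{23}}2-Y_{33}\Bigr),\qquad
\hV^{1/2}=\frac{\sqrt3}4\,\bigl|Y_{22}-Y_{32}-Y_{13}+Y_{23}\bigr| .
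\]
The two bounds of Theorem~\ref{thm:main} coincide when $d=2$. Under arbitrary calendar-time effects, the coverage is therefore exactly $1-\alpha$ for every $\Sigma$ with $V>0$.

\subsection{Unequal sizes and random treatment effects}\label{sec:sizes}

Unequal sizes add sampling errors $\xi_{ij}\sim\mathcal N(0,1/N_{ij})$, up to an unknown scale. A random treatment effect adds $\xi_{ij}=Z_{ij}\eta_i$ with $\eta_i\sim\mathcal N(0,1)$, again up to an unknown scale. In the second case $D$ contains the mean effects, so $\theta$ is a super-population quantity. Each such component requires one calculation that involves no unknown parameter.

Write $\hV=\|W(Y)\|^2$, where the linear map $W$ gives the least squares residual in \eqref{eq:general}, divided by $\sqrt\nu$. For a centered normal matrix $\xi$ with known law, let $v=\Var\langle C,\xi\rangle$ and $\Gamma=\Cov\{W(\xi)\mid\langle C,\xi\rangle\}$. Define
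\begin{equation}\label{eq:Psi}
\Psi(B)=\frac2\pi\int_0^{\pi/2}\det\bigl(\Id+B/\sin^2\phi\bigr)^{-1/2}\,d\phi,\qquad
u(\xi)=\inf\{u>0:\Psi(u^2\Gamma/v)\le\alpha\},
\end{equation}
with $u(\xi)=0$ if $v=0$. This number is finite whenever $\Gamma\ne0$.

\begin{theorem}\label{thm:components}
Let $\nu\ge1$ and let $\varepsilon$ be as in Assumption~\ref{as:model}. Each interval below covers $\theta$ with probability at least $1-\alpha$, for all values of the unknown parameters.
\begin{enumerate}
\item[(a)] Suppose that $Y=D+\varepsilon+\sum_{r=1}^R\sigma_r\xi_r$, with independent terms, unknown $\sigma_r$, and centered normal $\xi_r$ of known law with $u(\xi_r)<\infty$. Use $\hth\pm\max\{t_\nu,u(\xi_1),\dots,u(\xi_R)\}\,\hV^{1/2}$.
\item[(b)] Suppose that $Y$ is normal with mean $D$, and that the covariance of its stacked rows lies between $\Id\otimes\Sigma$ and $\kappa\,\Id\otimes\Sigma$ in the semidefinite order, for some $\Sigma$ and a known $\kappa\ge1$. Use $\hth\pm t_\nu(\kappa\hV)^{1/2}$.
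\item[(c)] Suppose that individual outcomes equal $D_{ij}+\varepsilon_{ij}$ plus independent $\mathcal N(0,\sigma^2)$ errors. Let $s^2$ be the pooled variance within cluster-periods, on $n=\sum_{ij}(N_{ij}-1)\ge1$ degrees of freedom. Use
\[
\hth\pm\Bigl\{t_\nu^2\,\hV+t_n^2\,s^2\sum_{ij}c_{ij}^2\Bigl(\frac1{N_{ij}}-\frac1{\max_kN_{kj}}\Bigr)\Bigr\}^{1/2}.
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. In the three-cluster example, a random treatment effect has $v=5/8$ and conditional variance $3/10$, so part (a) multiplies the critical value by $\sqrt{25/12}\approx1.44$. Part (b) also provides a sensitivity analysis for treatment effects that are correlated with $\varepsilon$.

\subsection{Validity under randomization}

We now drop normality. Let $Y=D+\Pi Y^0$, where $Y^0$ is any fixed matrix and $\Pi$ is a uniformly random permutation matrix. In a randomized trial, the rows of $Y$ index positions in the rollout, $Y^0$ is the table of control potential outcomes, and $\Pi$ is the assignment. In this reading, the weights and effects may depend on position and period, but not on which cluster occupies the position. Outcomes may be binary, and sizes may be unequal. By conditioning, the model also covers independent and identically distributed error rows with any law.

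\begin{theorem}\label{thm:rand}
Let $I\ge4$, let $\hV$ be given by \eqref{eq:basic}, and suppose that $A=(a_{ik})=HY^0C^\top$ is nonzero. Then $\hth$ has mean $\theta$ and variance $V=\|A\|^2/(I-1)$, and $\E\hV=V+|K(D)|^2/(I-2)$. For an absolute constant $c_1$ and all $u>0$,
\begin{equation}\label{eq:BE}
\PP\bigl(|\hth-\theta|>u\hV^{1/2}\bigr)-2\Phi(-u)\le c_1\Lambda,\qquad \Lambda=\frac{\sum_{ik}|a_{ik}|^3}{I\,V^{3/2}},
\end{equation}
where $\Phi$ is the standard normal distribution function. If $K(D)=0$, then $\E|\hV/V-1|\le11/I$, and \eqref{eq:BE} holds with an absolute value on the left.
\end{theorem}

The proof is in Appendix~\ref{app:rand}. Up to a constant, $\Lambda$ is the bound of \citet{bolthausen} for the case of known $V$. The relative error $11/I$ holds for every outcome table and every number of periods.

\section{Implied hypothesis tests for informative sizes}

The difference of two linear estimators is again linear. Theorem~\ref{thm:components}, applied to the difference of two weight matrices \eqref{eq:weights}, therefore gives a level-$\alpha$ test of $\theta_\omega=\theta_{\omega'}$. Three such tests at level $\alpha/3$ test the equality of all four estimands. These are finite-sample counterparts of the pairwise and global tests of \citet{fang}. Contrasts between calendar times or exposure times are handled in the same way.

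\section{Optimality and the limits of inference with few clusters}\label{sec:limits}

In this section $G=\one$, the estimator is vertical with $w_j>0$ in all rollout periods, and $\theta=\sum_jw_j\tau_j$. Let $\mathcal M_0$ be the model of Assumption~\ref{as:model} with $D_{ij}=\mu_j+Z_{ij}\tau_j$. An interval, possibly randomized, is \emph{valid} on a model if its coverage is at least $1-\alpha$ throughout that model.

\subsection{Minimax length}

\begin{theorem}\label{thm:minimax}
Let $I\ge3$. The half-length $h$ of any interval that is valid on $\mathcal M_0$ satisfies
\[
\sup_{\mu,\tau,\Sigma:\,V>0}\frac{\E h^2}{V}\ge t_{I-2}^2 .
\]
The interval $\hth\pm t_{I-2}\hV^{1/2}$ has $\E h^2=t_{I-2}^2V$ at every parameter value.
\end{theorem}

The proof is in Appendix~\ref{app:minimax}. By this criterion, an unknown $J\times J$ covariance matrix and unknown calendar-time effects together cost exactly as much as the single unknown variance of a two-sample $t$-test.

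\subsection{When the Student law can be exact}

One may ask whether another variance estimator turns \eqref{eq:main} into an identity. Call a nonnegative quadratic form $Q(Y)$ a \emph{pivotal variance estimator} if, throughout $\mathcal M_0$ with $\Sigma$ positive definite, $Q$ is independent of $\hth$ and $Q/V$ has one fixed law. For $d=2^{4a+b}m$, with $m$ odd and $0\le b\le3$, let $\rho(d)=8a+2^b$ be the Hurwitz--Radon number.

\begin{theorem}\label{thm:HR}
Let $I\ge3$ and $r=\rho(I-1)-1$. If $r\ge1$, then every design admits a pivotal variance estimator with $Q/V\sim\chi^2_r/r$. With one cluster per sequence, no pivotal variance estimator has rank greater than $r$. In that case, one with $Q/V\sim\chi^2_{I-2}/(I-2)$ exists if and only if $I\in\{3,5,9\}$, and there is no nonzero one when $I$ is even.
\end{theorem}

The proof is in Appendix~\ref{app:HR}. The three exact cases come from the complex numbers, the quaternions and the octonions. For related work on exact pivots for functions of a normal covariance matrix, see \citet{tamano}.

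\subsection{What cannot be achieved}

Consider two enlargements of $\mathcal M_0$. In $\mathcal M_1$, the $2J$ potential cluster-period means are jointly normal with unrestricted mean and covariance, and are independent and identically distributed across clusters. Here $\tau_j$ is the mean difference in period $j$. This is the normal case of the super-population model of \citet{fang}. In $\mathcal M_2$, we keep $\mathcal M_0$ but allow the error rows any common symmetric law with finite moments.

\begin{theorem}\label{thm:impossible}
Suppose that some rollout period has only one treated cluster or only one control cluster. Fix an interval procedure, a matrix $\Sigma$ and a number $\ell<\infty$. Let $\gamma=\inf_{\mu,\tau}\PP_{\mu,\tau,\Sigma}(\text{length}\le\ell)$, computed in $\mathcal M_0$.
\begin{enumerate}
\item[(a)] If $I=2$ and the interval is valid on $\mathcal M_0$, then $\gamma\le\alpha$.
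\item[(b)] If it is valid on $\mathcal M_1$, then $\gamma\le\alpha$.
\item[(c)] If it is valid on $\mathcal M_2$, then $\gamma\le\alpha I(1-1/I)^{1-I}$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:impossible}. In cases (a) and (b), however small the noise, there are means at which the interval is arbitrarily long with probability close to $1-\alpha$ or more. At $\alpha=0.05$, the bound in (c) is below one for all $I\le7$.

An SW-CRT avoids the hypothesis of the theorem only if its first and last sequences each have at least two clusters. Bonferroni intervals from the separate arms and periods are then valid on $\mathcal M_1$, and their lengths do not depend on the means. With three or more sequences, this requires $I\ge5$. Thus five, the number that \citet{fang} give as an example, is the exact threshold for their unrestricted model in the normal case.

\section{Discussion}

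The question of inference with fewer than five clusters has two answers. For the unrestricted super-population model, no useful interval exists once there are three sequences. For weighted averages of the effects in the treated cluster-periods, three clusters suffice under normal errors, with no model for the correlation or for the effects. In the second setting, the familiar $I-2$ degrees of freedom are valid when paired with \eqref{eq:basic}, and they cannot be improved. Very small trials still give wide intervals, since the 95\% multipliers for $I=3,4,5$ are $12.71$, $4.30$ and $3.18$.

Theorem~\ref{thm:main} uses neither the staircase pattern of $Z$ nor randomization. It therefore applies to crossover trials, and to linear difference-in-differences estimators in balanced panels with staggered adoption, where unit effects are absorbed into $D$.

Several problems remain. The weights must not depend on the errors, which excludes mixed models whose correlation parameters are estimated from the same cluster-period means. All cluster-periods must be observed, although implementation periods can be given zero weight. For binary outcomes, we have only the bound of Theorem~\ref{thm:rand}. Finally, we treat several contrasts by Bonferroni's inequality, and we do not know whether the corresponding Wald statistic satisfies a sharp $F$ bound.

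\appendix

\section{A superposition lemma}\label{app:lemma}

Let $(T,W)$ be a centered jointly normal pair, with $T$ scalar and $W$ a vector. Put $W^\circ=W-\E(W\mid T)$, which is independent of $T$. Write $v=\Var T$, $\Gamma=\Cov W^\circ$ and
\[
\psi(T,W)=\PP(|T|>\|W^\circ\|).
\]
This probability is zero if $v=0$. It is unchanged if the pair is multiplied by a nonzero constant, and it cannot increase if coordinates are appended to $W$.

\begin{lemma}\label{lem:sup}
\begin{enumerate}
\item[(i)] For every fixed vector $m$, $\PP(|T|>\|W+m\|)\le\psi(T,W)$.
\item[(ii)] If $v>0$, then $\psi(T,W)=\Psi(\Gamma/v)$. The function $\Psi$ in \eqref{eq:Psi} is convex and nonincreasing on positive semidefinite matrices.
\item[(iii)] If $(T,W)$ is a finite sum of independent centered normal pairs $(T_r,W_r)$, then $\Gamma\succeq\sum_r\Gamma_r$ and $\psi(T,W)\le\max_r\psi(T_r,W_r)$.
\end{enumerate}
\end{lemma}

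\begin{proof}
(i) Given $T$, the vector $W+m$ is a translate of $W^\circ$. By the inequality of \citet{anderson}, translating a centered normal vector cannot increase its probability of lying in a ball about the origin.

(ii) For a standard normal $\zeta$ and $x\ge0$, the formula of \citet{craig} reads
\[
\PP(|\zeta|>x)=\frac2\pi\int_0^{\pi/2}\exp\{-x^2/(2\sin^2\phi)\}\,d\phi .
\]
Set $x=\|W^\circ\|/\sqrt v$ and use $\E\exp(-a\|W^\circ\|^2/2)=\det(\Id+a\Gamma)^{-1/2}$. Since $\log\det$ is concave and increasing, the integrand of $\Psi$ is convex and nonincreasing.

(iii) Write $W=\sum_rW_r^\circ+\sum_r\E(W_r\mid T_r)$. The first sum is independent of all the $T_r$, so $\Gamma\succeq\sum_r\Gamma_r$. If $v=\sum_rv_r>0$, then (ii) gives
\[
\Psi(\Gamma/v)\le\Psi\Bigl(\sum_{r:\,v_r>0}\frac{v_r}{v}\,\frac{\Gamma_r}{v_r}\Bigr)\le\sum_{r:\,v_r>0}\frac{v_r}v\,\Psi(\Gamma_r/v_r).\qedhere
\]
\end{proof}

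\section{Proof of finite-sample coverage}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Sigma=\sum_rs_rs_r^\top$. We may then represent $\varepsilon=\sum_rg_rs_r^\top$, with independent standard normal vectors $g_r\in\mathbb R^I$.

Consider one term $gs^\top$, and put $c=Cs$, so that $Hc=c$. Then
\[
\langle C,gs^\top\rangle=c^\top g,\qquad K(gs^\top)=(Hg)c^\top-c(Hg)^\top .
\]
Both vanish if $c=0$. Otherwise, let $\mathcal S$ be the $(d-1)$-dimensional space of vectors in the range of $H$ that are orthogonal to $c$. Let $g_\perp$ be the projection of $g$ on $\mathcal S$. The component of $Hg$ along $c$ cancels, so $K(gs^\top)=g_\perp c^\top-cg_\perp^\top$. This is independent of $c^\top g$. Lagrange's identity gives
\[
|xc^\top-cx^\top|^2=\|x\|^2\|c\|^2-(x^\top c)^2=\|x\|^2\|c\|^2\qquad(x\in\mathcal S).
\]
Equip the antisymmetric matrices with the Euclidean norm $|\cdot|$. Then $K(gs^\top)/\|c\|$ is a standard normal vector on a subspace $\mathcal F$ of dimension $d-1$.

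The space $\mathcal F\cap K(\mathcal L)^\perp$ has dimension at least $d-1-q=\nu$. The projection of $K(gs^\top)$ on $K(\mathcal L)^\perp$ is at least as long as its projection on a fixed $\nu$-dimensional subspace of this intersection. Thus $\nu\|W(gs^\top)\|^2$ is at least $\|c\|^2$ times a $\chi^2_\nu$ variable that is independent of $c^\top g$. Consequently,
\[
\psi\bigl(c^\top g,\,uW(gs^\top)\bigr)\le\PP(|T_\nu|>u).
\]
By Lemma~\ref{lem:sup}(iii),
\begin{equation}\label{eq:psieps}
\psi\bigl(\langle C,\varepsilon\rangle,\,uW(\varepsilon)\bigr)\le\PP(|T_\nu|>u).
\end{equation}
Lemma~\ref{lem:sup}(i), with $m=uW(D)$, now gives \eqref{eq:main}. Independence of $K(\varepsilon)$ and $\langle C,\varepsilon\rangle$ holds for each of the independent terms, and hence for their sum. This proves (a).

Summing over the terms also gives $\E|K(\varepsilon)|^2=(d-1)\sum_r\|Cs_r\|^2=(d-1)V$. Since $K(\varepsilon)$ has mean zero, (b) follows.

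Under the conditions of (c), independence shows that the left side of \eqref{eq:main} equals $\Psi(u^2B)$, where $B=\Cov\{W(\varepsilon)\}/V$ has trace one. Since $K=HKH$, the rank of $B$ is at most $k=d(d-1)/2$. The arithmetic--geometric mean inequality gives $\det(\Id+aB)\le(1+a/k)^k$ for $a\ge0$. Therefore $\Psi(u^2B)\ge\Psi(u^2\Id_k/k)=\PP(|T_k|>u)$. If $\Sigma$ has rank one, there is a single term and $\nu\hV/V\sim\chi^2_\nu$ exactly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
(a) Let $u$ be the stated critical value. The pair $(\langle C,\xi\rangle,uW(\xi))$ has $\psi\le\alpha$ for $\xi=\varepsilon$, by \eqref{eq:psieps}. The same holds for $\xi=\sigma_r\xi_r$, by \eqref{eq:Psi} and scale invariance. Apply parts (iii) and (i) of Lemma~\ref{lem:sup}.

(b) In distribution, $Y-D=\varepsilon+\zeta$, with $\zeta$ centered normal and independent of $\varepsilon$. Let $(v,\Gamma)$ and $(v_0,\Gamma_0)$ belong to the pairs $(\langle C,\xi\rangle,W(\xi))$ for $\xi=Y-D$ and $\xi=\varepsilon$. We may assume that $v>0$. We have $v\le\kappa v_0$, and $\Gamma\succeq\Gamma_0$ by Lemma~\ref{lem:sup}(iii). Hence $\Psi(\kappa t_\nu^2\Gamma/v)\le\Psi(t_\nu^2\Gamma_0/v_0)\le\alpha$, and Lemma~\ref{lem:sup}(i) applies.

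(c) The vector $e$ of residuals within cluster-periods is independent of $Y$, and $s^2=\|e\|^2/n$. In distribution, each mean sampling error is the sum of two independent normal variables, with variances $\sigma^2/\max_kN_{kj}$ and $\sigma^2(1/N_{ij}-1/\max_kN_{kj})$. The first variance does not depend on $i$, so that part can be absorbed into $\varepsilon$. Call the second part $\zeta$. Let $b$ be the double sum in the statement, so that $\Var\langle C,\zeta\rangle=\sigma^2b$. Consider the independent pairs
\[
\bigl(\langle C,\varepsilon\rangle,\ (t_\nu W(\varepsilon),\,0)\bigr)\qquad\text{and}\qquad
\bigl(\langle C,\zeta\rangle,\ (t_\nu W(\zeta),\,t_n\sqrt{b/n}\,e)\bigr).
\]
The first has $\psi\le\alpha$ by \eqref{eq:psieps}. So does the second, by Student's theorem after dropping the coordinates $t_\nu W(\zeta)$. Lemma~\ref{lem:sup} completes the proof.
\end{proof}

\section{Proof of validity under randomization}\label{app:rand}

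Call a square matrix \emph{doubly centered} if its rows and columns sum to zero. For such a matrix $A$, the statistic $\tr(\Pi A)$ has mean zero and variance $\|A\|^2/(I-1)$ \citep{hoeffding}. The Kolmogorov distance from its standardized law to $\Phi$ is at most $c_0\Lambda$, for an absolute constant $c_0$ \citep{bolthausen}.

Our matrix $A$ is doubly centered. Since $H$ commutes with $\Pi$, we have $M(\Pi Y^0)=\Pi A$, which we denote by $M$, and $\hth-\theta=\tr M$. Put $K_0=M-M^\top$ and
\[
\hV_0=\frac{|K_0|^2}{I-2}=\frac{\|A\|^2-\tr(M^2)}{I-2}.
\]

\emph{Step 1: concentration of $\hV_0$.} The number $\tr(M^2)$ is the trace of the linear map $X\mapsto MX^\top M^\top$ on the space $\mathcal X$ of doubly centered matrices. This map is the fixed map $\mathcal B(X)=AX^\top A^\top$ followed by $X\mapsto\Pi X\Pi^\top$. The Hilbert--Schmidt norm of $\mathcal B$ is $\|A\|^2$.

The space $\mathcal X$ is the tensor square of the standard representation of the symmetric group. For $I\ge4$, it is the orthogonal sum of four inequivalent absolutely irreducible representations \citep[Chapter 4]{fulton}:
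\begin{itemize}
\item $\mathcal X_0$, the span of $H$;
\item $\mathcal X_1=\{H\diag(x)H:x\perp\one\}$;
\item $\mathcal X_2$, the symmetric members with zero diagonal, of dimension $I(I-3)/2$;
\item $\mathcal X_3$, the antisymmetric members, of dimension $(I-1)(I-2)/2$.
\end{itemize}
Let $f_k$ be the trace of the diagonal block on $\mathcal X_k$, so that $\tr(M^2)=f_0+f_1+f_2+f_3$. First, $f_0=\langle H,MM^\top\rangle/(I-1)=V$. Next, $\|H\diag(x)H\|^2=(1-2/I)\|x\|^2$ for $x\perp\one$. Summing over an orthonormal basis of $\one^\perp$ gives
\[
f_1=\frac I{I-2}\sum_{i,k}H_{ik}M_{ik}^2=\frac I{I-2}\Bigl(\sum_iM_{ii}^2-\frac{\|A\|^2}I\Bigr).
\]
The nonnegative variable $\sum_iM_{ii}^2$ has mean $\|A\|^2/I$. Thus $\E f_1=0$ and $\E|f_1|\le2\|A\|^2/(I-2)$.

Finally, the Schur orthogonality relations show that $f_2$ and $f_3$ are centered and uncorrelated. They also give $\E f_k^2=\|\mathcal B_k\|^2/\dim\mathcal X_k$, where $\mathcal B_k$ is the diagonal block of $\mathcal B$. Hence $\E(f_2+f_3)^2\le2\|A\|^4/\{I(I-3)\}$. It follows that $\E\hV_0=V$ and
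\[
\E\Bigl|\frac{\hV_0}V-1\Bigr|=\frac{I-1}{I-2}\,\frac{\E|f_1+f_2+f_3|}{\|A\|^2}
\le\frac{I-1}{I-2}\Biggl\{\frac2{I-2}+\sqrt{\frac2{I(I-3)}}\Biggr\}\le\frac{11}I .
\]
For the last step, $I$ times the preceding expression is decreasing in $I$ and is less than $11$ at $I=4$.

\emph{Step 2: general $D$.} Since $\E K_0=0$, the formula for $\E\hV$ follows. If $K(D)\ne0$, let $U=K(D)/\|K(D)\|$. Projecting away from $U$ gives
\[
\hV\ge\hV_0-\frac{\langle U,K_0\rangle^2}{2(I-2)} .
\]
The nonzero singular values of an antisymmetric matrix occur in pairs, so the squared operator norm of $U$ is at most $1/2$. The matrix $AU^\top$ is doubly centered, and $\langle U,K_0\rangle=2\tr(\Pi AU^\top)$. Therefore
\[
\E\langle U,K_0\rangle^2=\frac{4\|AU^\top\|^2}{I-1}\le2V .
\]
For every $D$, we conclude that $\E(1-\hV/V)_+\le11/I+1/(I-2)\le13/I$.

\emph{Step 3: studentization.} Let $\delta=I^{-1/2}\le1/2$. Markov's inequality gives $\PP\{\hV<(1-\delta)V\}\le13\delta$. Also, $|\Phi(u\sqrt{1\pm\delta})-\Phi(u)|\le\delta$ for all $u$. The left side of \eqref{eq:BE} is therefore at most $2c_0\Lambda+15\delta$. If $K(D)=0$, then $\PP\{\hV>(1+\delta)V\}\le11\delta$, which gives the matching lower bound. H\"older's inequality yields $\Lambda\ge(I-1)^{3/2}/I^2\ge\delta/2$, so we may take $c_1=2c_0+30$. \qed

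\section{Proof of the minimax bound}\label{app:minimax}

Attainment follows from Theorem~\ref{thm:main}(a) and (b). For the lower bound, we reduce to a two-sample problem and use a standard limit of Bayes risks \citep[cf.][]{kiefer}.

Fix a rollout period $j$. Restrict to the submodel in which all means and variances outside period $j$ are zero. A sufficient statistic consists of independent variables
\[
X\sim\mathcal N\bigl((\theta,m),V\,\Id_2\bigr),\qquad S\sim V\chi^2_\nu,\qquad\nu=I-2 .
\]
Here $X_1=\hth$, while $X_2$ and $S$ are fixed multiples of the overall mean and the residual sum of squares in period $j$. The parameter $(\theta,m,V)$ ranges over $\mathbb R^2\times(0,\infty)$.

Let $R^*$ be the supremum in the theorem, and fix $a,\lambda>0$. The loss $h^2/V+\lambda\,\mathbb I(\theta\text{ is not covered})$ has risk at most $R^*+\lambda\alpha$. Give $1/V$ a gamma prior with shape $a$ and rate one. Independently, give $(\theta,m)$ the uniform prior on $[-L,L]^2$. Put $\Delta=(\theta,m)-X$.

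For $0<b<L$, keep only the part of the Bayes risk on which $X\in[-L+b,L-b]^2$ and $\Delta\in[-b,b]^2$. There the joint density of $(X,\Delta,S,V)$ is $(2L)^{-2}$ times the density of $(\Delta,S,V)$. The latter is symmetric and unimodal in $\Delta_1$, so an interval of given length does best when centered at $X_1$. Thus
\[
R^*+\lambda\alpha\ge(1-b/L)^2\,\E\inf_{h\ge0}f_b(h,S),
\]
where
\[
f_b(h,S)=\E\bigl[\{h^2/V+\lambda\,\mathbb I(|\Delta_1|>h)\}\,\mathbb I(\Delta\in[-b,b]^2)\bigm|S\bigr].
\]
Let $L\to\infty$ and then $b\to\infty$. The functions $f_b(\cdot,S)$ are continuous, tend to infinity with $h$, and increase in $b$ to a continuous limit $f_\infty$. Their infima converge by Dini's theorem, and the expectations converge by monotone convergence.

Given $S$, the variable $1/V$ is gamma with shape $a+\nu/2$. If $\eta$ is its conditional mean, then $\sqrt\eta\,\Delta_1$ is conditionally distributed as $T_{\nu+2a}$. Substituting $y=\eta h^2$ gives
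\[
R^*+\lambda\alpha\ge\inf_{y\ge0}\bigl\{y+\lambda\,\PP(T_{\nu+2a}^2>y)\bigr\}.
\]
The variable $T_{\nu+2a}^2$ has a positive decreasing density, so the function in braces is convex. Choose $\lambda$ to make its derivative vanish at $y=t_{\nu+2a}^2$. The infimum is then $t_{\nu+2a}^2+\lambda\alpha$. Hence $R^*\ge t_{\nu+2a}^2$, and we let $a\to0$. \qed

\section{Proof of the classification of exact pivots}\label{app:HR}

The theorem of \citet{radon} and \citet{hurwitz} states that $\rho(d)$ is the largest number of real $d\times d$ matrices $U_0,U_1,\dots$ satisfying
\begin{equation}\label{eq:HR}
U_l^\top U_m+U_m^\top U_l=2\delta_{lm}\Id .
\end{equation}
We apply it on $\one^\perp$, with $d=I-1$.

\emph{Existence.} Take such a family $U_0,\dots,U_r$. Multiplying on the left by $U_0^\top$, we may assume that $U_0=\Id$, so that $U_1,\dots,U_r$ are antisymmetric. Extend each matrix by zero on the span of $\one$, and put $X_l=\langle U_lC,Y\rangle$. Then $X_0=\hth$. For $l\ge1$, we have $\E X_l=\langle U_l,M(D)\rangle=0$, because $M(D)$ is symmetric. By \eqref{eq:HR},
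\[
\Cov(X_l,X_m)=\tr(U_m^\top U_l\,C\Sigma C^\top)=\delta_{lm}V .
\]
Thus $Q=r^{-1}\sum_{l=1}^rX_l^2$ has the required properties.

\emph{Upper bound.} Let a pivotal $Q$ have rank $k\ge1$. Write $Q=\sum_{l=1}^k\langle B_l,Y\rangle^2$ with linearly independent $B_l$. Since $\E Q$ does not depend on $\mu$, we have $B_l^\top\one=0$. Now set $D=0$. The coefficient of $\hth^2$ in $\E(Q\mid\hth)$ is $\sum_l\Cov(\langle B_l,Y\rangle,\hth)^2/V^2$. By independence, all these covariances vanish.

The matrix $\Gamma(\Sigma)$ with entries $\tr(B_l\Sigma B_m^\top)$ is positive definite and linear in $\Sigma$. Since $\Var Q=2\|\Gamma(\Sigma)\|^2$, its norm is constant on the convex set of positive definite $\Sigma$ with $V=1$. A Euclidean sphere contains no line segment, so $\Gamma(\Sigma)$ is itself constant there. By homogeneity, $\Gamma(\Sigma)=V\Gamma_0$ for a fixed $\Gamma_0$. After an invertible linear recombination of the $B_l$, we may assume that $\Gamma_0=\Id$. With $B_0=C$, we obtain
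\[
\tr(B_l\Sigma B_m^\top)=\delta_{lm}\tr(C\Sigma C^\top)\qquad(0\le l,m\le k)
\]
for all positive definite $\Sigma$. Equivalently, $B_l^\top B_m+B_m^\top B_l=2\delta_{lm}C^\top C$.

With one cluster per sequence, the treated sets in the rollout periods form a chain with sizes $1,\dots,I-1$. The range of $C$ is therefore all of $\one^\perp$. Since $B_l^\top B_l=C^\top C$, the rule $U_l(Cs)=B_ls$ defines an isometry of $\one^\perp$. These $k+1$ maps satisfy \eqref{eq:HR}, so $k+1\le\rho(I-1)$.

The last assertions follow because $\rho(d)=d$ exactly for $d\in\{1,2,4,8\}$, and $\rho(d)=1$ for odd $d$. \qed

\section{Proof of the impossibility results}\label{app:impossible}

Let cluster $i$ be alone in its condition in rollout period $j$. Let $P_\delta$ be the law in $\mathcal M_0$ with covariance $\Sigma$ whose mean is $\delta$ in cell $(i,j)$ and zero elsewhere. If the cell is treated, this corresponds to $\tau_j=\delta$. Otherwise it corresponds to $\mu_j=\delta$ and $\tau_j=-\delta$. The estimand is $\theta_\delta=\pm w_j\delta$, with a fixed sign.

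Obtain $Q_{\delta,s}$ from $P_\delta$ by adding independent $\mathcal N(0,s^2)$ noise to cell $(i,j)$. In case (a), add such noise independently to both cells of period $j$. In each case, $Q_{\delta,s}$ is a mixture of laws in $\mathcal M_0$ with covariance $\Sigma$. Hence $Q_{\delta,s}(\text{length}\le\ell)\ge\gamma$.

Let $\alpha'$ be the claimed bound on $\gamma$. We show that the interval misses $\theta_\delta$ with probability at most $\alpha'$ under $Q_{\delta,s}$.
\begin{itemize}
\item In case (a), $Q_{\delta,s}$ belongs to $\mathcal M_0$, with $\Sigma_{jj}$ increased by $s^2$.
\item In case (b), it belongs to $\mathcal M_1$. Add the noise, in every cluster, to the period-$j$ potential outcome under the condition of cluster $i$. Only cluster $i$ reveals that outcome.
\item In case (c), add the noise to the period-$j$ error of each cluster independently with probability $1/I$. The resulting law belongs to $\mathcal M_2$. It contains $Q_{\delta,s}$ as a mixture component with weight $I^{-1}(1-1/I)^{I-1}$.
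\end{itemize}

Let $F_\delta$ be the event that the interval has length at most $\ell$ and covers $\theta_\delta$. Then $Q_{\delta,s}(F_\delta)\ge\gamma-\alpha'$. Choose $k$ values of $\delta$ whose estimands are more than $\ell$ apart, so that the events $F_\delta$ are disjoint. As $s\to\infty$, the total variation distance between each $Q_{\delta,s}$ and $Q_{0,s}$ tends to zero. Therefore $k(\gamma-\alpha')\le1$ for every $k$, which gives $\gamma\le\alpha'$. \qed

\end{document}
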